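# Linear-Size Adders of Optimal Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenner and Silvanus constructed $n$-bit adders of linear size and depth $\log n+\log\log n+\log\log\log n+O(1)$, and asked whether the third term can be removed. We remove it and determine the optimal additive constant. Our monotone adders have $(16.5+o(1))n$ gates and depth $\lceil \log n+\log\log n-1+o(1)\rceil$. We prove a matching lower bound: for almost all $n$, no monotone adder of any size has smaller depth. We also show that arbitrary two-input gates save at most $\log\log\log n+O(1)$ levels.

## 1. Introduction

Logarithms are to base 2. As in [1], an *$n$-bit adder* is a circuit with inputs $g_1,p_1,\dots,g_n,p_n$ that computes all the carries
$$c_0=0,\qquad c_i=g_i\lor(p_i\land c_{i-1})\quad(1\le i\le n).$$
Gates have at most two inputs, and fan-out is unrestricted. A circuit is *monotone* if it uses only $\land$ and $\lor$. Its *size* is its number of gates. An adder yields a circuit for the sum of two $n$-bit numbers with $3n$ further gates and two further levels.

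### Previous results

Khrapchenko [11] obtained linear size and depth $\log n+O(\sqrt{\log n})$, and Held and Spirkl [7] achieved this with fan-out two. Grinchuk [6] obtained depth $\log n+\log\log n+O(1)$ without a linear size bound. The best previous monotone bounds we know of are listed below, followed by ours.

| Source | Depth minus $(\log n+\log\log n)$ | Size |
|---|---|---|
| Brenner–Silvanus [1] | $\le\log\log\log n+7.6$ | $16.7n$ |
| [1] | $\le\log\log\log n+6.6$ | $21.6n$ |
| [1] | $\le 2.65$ | $6.2n\log n$ |
| [1], each carry separately | $\le 1.65+o(1)$ | $O(n^2)$ |
| Commentz-Walter [3], Hitzschke [8] | at least about $-4.01$, for large $n$ | any |
| **Theorem 1(a)** | $\le -1+o(1)$, before rounding the depth up | $(16.5+o(1))n$ |
| **Theorem 1(b)** | $\le 1+o(1)$, before rounding the depth up | $(7+o(1))n$ |
| **Theorem 2** | $\ge -1-o(1)$ | any |

For the basis $\{\land,\lor,\neg\}$, the known lower bound is $\log n+\Omega(\log\log\log n)$, due to Commentz-Walter and Sattler [4] and Khrapchenko [12]. For arbitrary two-input gates we know of no earlier lower bound beyond $\log n+O(1)$.

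### New results

Put
$$F(n)=\log n+\log\log n-1,\qquad \delta=\delta(n)=\sqrt{\frac{\log\log n}{\log n}}.$$

**Theorem 1.** There are integers $d(n)\le\lceil F(n)+O(\delta)\rceil$ and monotone $n$-bit adders with

- (a) depth at most $d(n)$ and size at most $(16.5+o(1))n$;
- (b) depth at most $d(n)+2$ and size at most $(7+o(1))n$.

This answers the open question in the conclusion of [1]. For large $n$, each family is both shallower and smaller than the bounds given there for either linear-size family.

**Theorem 2.** Every monotone circuit computing $c_n$ has depth at least $F(n)-O(\delta)$.

**Corollary 3.** For all large $n$, the depth in Theorem 1(a) is at most one more than the minimum over all monotone adders. For a set of $n$ of natural density 1, both equal $\lceil F(n)\rceil$.

**Theorem 4.** Let $n\ge2$. A formula of depth $d$ for $c_n$, with arbitrary two-input gates, has at least
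$$\frac{n\log(n/2)}{8\log(3d+3)}$$
leaves. Hence every circuit of two-input gates computing $c_n$ has depth at least
$$\log n+\log\log n-\log\log\log n-O(1).$$
The same bounds hold for the leading bit of the sum of two $n$-bit numbers, as a function of their bits.

Thus binary addition has depth $\log n+(1+o(1))\log\log n$ even when negations and XOR gates are allowed. Our results are asymptotic; we make no claim about practical word lengths.

### Method

The term $\log\log\log n$ in [1] arises because each group of positions is compressed into a slow signal, which is then used many times. We also keep two fast signals for each group: the AND of its $p_i$ and the OR of its $g_i$. In Grinchuk's alternating recursion [6], only these fast signals need to be repeated. As in [1], they come from shared trees.

Two further ingredients give the sharp constant in linear size. Section 3 builds a linear-size table of carry functions for all "aligned" intervals. Section 4 inserts each output's local signals into unused space in a shared circuit. Lower outputs have more unused space and so cost fewer gates, much as in the prefix circuits of Ladner and Fischer [13].

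## 2. Preliminaries

For an interval $I=(x,y]=\{x+1,\dots,y\}$, let $T_I(c)$ be the carry leaving position $y$ when the carry $c$ enters position $x+1$. Define
$$G_I=T_I(0),\qquad H_I=T_I(1),\qquad P_I=\bigwedge_{i\in I}p_i,\qquad Q_I=\bigvee_{i\in I}g_i .$$
Then $c_i=G_{(0,i]}$, and
$$T_I(c)=G_I\lor(P_I\land c)=H_I\land(Q_I\lor c).\tag{1}$$
The first form follows by expanding the recurrence. The second is clear for $c=1$. For $c=0$, note that $Q_I=0$ forces $G_I=0$, whereas $Q_I=1$ makes $T_I$ independent of $c$.

Split $I$ into intervals $I_1,\dots,I_q$, from lowest to highest, and let $U_r$ be the part of $I$ above $I_r$. Iterating (1) gives
$$
\begin{aligned}
T_I(c)&=\bigl(P_{U_1}\land T_{I_1}(c)\bigr)\lor\bigvee_{r\ge2}\bigl(P_{U_r}\land G_{I_r}\bigr)\\
&=\bigl(Q_{U_1}\lor T_{I_1}(c)\bigr)\land\bigwedge_{r\ge2}\bigl(Q_{U_r}\lor H_{I_r}\bigr).
\end{aligned}\tag{2}
$$

A *signal* is an input or an already constructed gate, together with an integer upper bound $e$ on its depth. Its *weight* is $2^e$. An *$\land$-list* for a function $f$ is a collection of signals whose conjunction is $f$; *$\lor$-lists* are defined dually. The weight of a list is the sum of the weights of its members. The following fact is standard [5].

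**Lemma 5.** A list with $q$ members and weight at most $2^e$ can be combined by $q-1$ gates into one signal of depth at most $e$. These gates form a tree in which a member of weight $2^{e'}$ has distance at most $e-e'$ from the root.

*Proof.* By Kraft's inequality there is a binary prefix code with the word lengths $e-e'$. Take its code tree and contract the nodes that have one child. ∎

We also use two known constructions.

- **(K1)** For $m\ge4$ there is a monotone $m$-bit adder of size at most $21.6m$ and depth at most $\log m+\log\log m+\log\log\log m+6.6$ [1]. Any monotone linear-size adder of depth $(1+o(1))\log m$ would serve.
- **(K2)** All prefix conjunctions of $m$ variables can be computed with at most $4m$ gates in depth $\lceil\log m\rceil$ [13].

## 3. A linear-size table of intervals

In Sections 3 and 4, $n$ is sufficiently large. Let
$$\Lambda=\delta\log n=\sqrt{\log n\,\log\log n},$$
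and let $k$ be the largest power of two with $4^k\le\Lambda$. Then $k\to\infty$ and $k=O(\log\log n)$. Divide the positions into $N=\lfloor n/k\rfloor$ *cells* $(k(j-1),kj]$, followed possibly by one incomplete cell.

### The first $4n+o(n)$ gates

Compute $P_I$ and $Q_I$ for every dyadic interval $I=(j2^s,(j+1)2^s]\subseteq(0,n]$, using complete binary trees. This takes fewer than $2n$ gates, and these signals have weight $|I|$. An interval of $m$ cells is a disjoint union of $O(\log(2m))$ dyadic intervals. Therefore:

> **(D)** For every interval $I$ consisting of $m$ cells, there are an $\land$-list for $P_I$ and an $\lor$-list for $Q_I$, each with weight $|I|=km$ and $O(\log(2m))$ members.

In each cell, including the incomplete one, compute $G$ for all initial segments by the defining recurrence. This takes fewer than $2n$ gates and depth at most $2k-2$. For each complete cell, also compute $H=G\lor P$, using $N=o(n)$ gates in total. The signals $G$ and $H$ of a cell have weight at most $4^k$.

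### Aligned intervals

Let $\gamma(m)$ be the largest power of two not exceeding $m^{2/3}$. Note that $\gamma(m')$ divides $\gamma(m)$ whenever $m'\le m$. For integers $0\le x<y\le N$, call the interval $(kx,ky]$ *aligned* if $\gamma(y-x)$ divides both $x$ and $y$.

**Lemma 6.** There is a number $\lambda\le\frac12\log n+O(\Lambda)$ with the following property. With $O(N)$ further gates in total, we can construct, for every aligned interval $I$, both an $\land$-list and an $\lor$-list for each of $G_I$ and $H_I$. Each list has $O(\log n)$ members and weight at most $\lambda|I|$.

*Proof.* In this proof all weights are divided by $k$. Since $k$ is a power of two, Lemma 5 still applies. The lists in (D) now have weight $m$. The signals $G$ and $H$ of a cell have weight at most $w=4^k/k$, which is a power of two satisfying $512\le w\le\Lambda$.

*Parameters.* Set $\lambda_0=2w$, and for $j\ge0$ define
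$$W_j=2^{j+10}w,\qquad m_j=\frac{W_j}{\lambda_j},\qquad \lambda_{j+1}=\lambda_j+\frac12+\frac1{\lambda_j}+\lambda_jm_j^{-1/3}.\tag{3}$$
We have $m_0=512$. If $m_j\ge512$, then $\lambda_{j+1}\le\frac98\lambda_j+1\le\frac54\lambda_j$, so $m_{j+1}\ge\frac85m_j$. Hence $m_j\ge512(8/5)^j$ for all $j$. Consequently,
$$\lambda_j\le(\lambda_0+j)\prod_{i<j}\bigl(1+m_i^{-1/3}\bigr)=O(w+j),$$
and so $\sum_j\lambda_jm_j^{-1/3}=O(w)$. Summing (3) and using $\lambda_i\ge1+i/2$, we obtain
$$\lambda_j\le j/2+O\bigl(w+\log(j+1)\bigr).$$

Let $J$ be the least index with $m_J\ge N$. Then $J=O(\log n)$, so $\lambda_J=O(\log n)$, and
$$2^J\le W_{J-1}=\lambda_{J-1}m_{J-1}=O(n\log n).$$
Thus $\lambda:=\lambda_J\le\frac12\log n+O(\Lambda)$.

We show by induction on $j\le J$ that every aligned interval of $m\le m_j$ cells receives its four lists, each with at most $512+j$ members and weight at most $\lambda_jm$.

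*Base case.* For $m\le512$, apply (2) with the cells as the parts and with $c\in\{0,1\}$. Each of the $m$ terms has a list of weight at most $m+w\le2w$. Combine it into one signal of weight $2w=\lambda_0$. This costs $O(1)$ gates per interval.

*Induction step.* Let $I$ be aligned and consist of $m$ cells, where $m_j<m\le m_{j+1}$. Define the real number $u^*$ by
$$u^*+\lambda_j(m-u^*)=W_j.$$
Since $W_j<\lambda_jm\le\lambda_{j+1}m\le2W_j$, we have
$$0<u^*=\frac{\lambda_jm-W_j}{\lambda_j-1}\le\frac{\lambda_jm}{2(\lambda_j-1)}\le\Bigl(\frac12+\frac1{\lambda_j}\Bigr)m .$$
Round $u^*$ up to a multiple $u$ of $\gamma(m)$. As $\gamma(m)\le m\,m_j^{-1/3}\le m/8$, we have $0<u<m$. Moreover,
$$u+\lambda_j(m-u)\le W_j,\tag{4}$$
$$W_j+\lambda_ju=\lambda_jm+u^*+\lambda_j(u-u^*)\le\lambda_{j+1}m\le2W_j.\tag{5}$$

Let $U$ consist of the upper $u$ cells of $I$, and let $L=I\setminus U$. Measured in cells, their endpoints are multiples of $\gamma(m)$, so both intervals are aligned. By (4), $m-u\le m_j$, and by (5), $u\le m_j$. The induction hypothesis therefore applies to both.

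For $c\in\{0,1\}$, identity (1) gives
$$T_I(c)=H_U\land\bigl(Q_U\lor T_L(c)\bigr).$$
By (4), the $\lor$-lists for $Q_U$ and $T_L(c)$ have total weight at most $W_j$. Combine them into one signal of weight $W_j$. This signal and the members of the $\land$-list for $H_U$ form an $\land$-list for $T_I(c)$. It has at most $513+j$ members, and by (5) its weight is at most $\lambda_{j+1}m$. The $\lor$-list is obtained in the same way from
$$T_I(c)=G_U\lor\bigl(P_U\land T_L(c)\bigr).$$
The number of new gates for $I$ is $O(j+\log m)$, which is $O(\log m)$ because $m>m_j\ge(8/5)^j$.

*Size.* Consider the aligned intervals $(kx,ky]$ with $2^s\le y-x<2^{s+1}$. Both $y$ and $y-x$ are positive multiples of $\gamma(2^s)>2^{2s/3-1}$. So there are at most
$$N\,2^{s+1}/\gamma(2^s)^2\le8N\,2^{-s/3}$$
such intervals. The total number of gates is $O\bigl(N\sum_{s\ge0}(s+1)2^{-s/3}\bigr)=O(N)$. ∎

Since $N=o(n)$, the circuit so far has at most $4n+o(n)$ gates.

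## 4. Proof of Theorem 1

### Local signals

Let $B=k\gamma(N)=n^{2/3+o(1)}$. Divide the positions into *blocks* of length $B$, the last of which may be shorter. Every nonempty interval in $(0,n]$ whose endpoints are multiples of $B$ is aligned.

For a position $i$, let $x$ be the largest multiple of $B$ smaller than $i$, and put $V_i=(x,i]$. We call $G_{V_i}$ and $P_{V_i}$ the *local signals* of $i$.

In each block, apply (K1) to the pairs $(G,P)$ of its complete cells, and (K2) to their signals $P$. This gives the local signals of all multiples of $k$, with $O(n/k)=o(n)$ gates and depth at most $(\frac23+o(1))\log n$.

For part (a) only, we also compute the local signals of all other positions:
$$G_{(x,i]}=g_i\lor\bigl(p_i\land G_{(x,i-1]}\bigr),\qquad P_{(x,i]}=p_i\land P_{(x,i-1]}.\tag{6}$$
This adds at most $3n$ gates and $2k$ levels. In either case, all local signals have depth at most $\log n$.

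### The depth

Order the pairs $(r,s)$ of positive integers by increasing $r+s$, breaking ties by increasing $r$. Give $(r,s)$ the *mass* $2^{-r-s}$, and say that it lies in *row* $r$. Let $\kappa_t$ be the total mass of the first $t$ pairs, and let $\rho_t$ be the number of rows they meet, with $\kappa_0=\rho_0=0$.

Let $R=\lceil\log\Lambda\rceil$. The pairs with $r+s\le R+1$ have total mass
$$\theta=\sum_{q=1}^Rq\,2^{-q-1}=1-(R+2)2^{-R-1}=1-O(\delta).$$
Put
$$n'=n/\theta,\qquad d=d(n)=\bigl\lceil\log\bigl(\lambda n'+2^{R+2}n\bigr)\bigr\rceil .$$
We have $\lambda n'+2^{R+2}n\le(1+O(\delta))\cdot\frac12n\log n$, so $d\le\lceil F(n)+O(\delta)\rceil$. Also,
$$d-R-1\ge\log n.\tag{7}$$

### Computing the carries in depth $d$

Fix a block with lower endpoint $x$. If $x=0$, then $c_i=G_{V_i}$ for $i$ in the block, and there is nothing to do.

Otherwise, let $t=t(x)$ be the least index with $x\le\kappa_tn'$, and write $\rho=\rho_t$. The first $t$ pairs meet the rows $1,\dots,\rho$. Those in row $r$ are $(r,1),\dots,(r,s_r)$ for some $s_r\ge1$, and $\sum_rs_r=t$. Since $x<\theta n'$, we have $r+s_r\le R+1$. The pairs taken from row $r$ have mass
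$$\mu_r=2^{-r}-2^{-r-s_r}\ge2^{-R-1}.$$

As $\sum_r\mu_rn'\ge x$, we can split $(0,x]$ into intervals $I_1,\dots,I_\rho$ whose endpoints are multiples of $B$ and whose lengths satisfy $|I_r|\le\mu_rn'+B$. Let $U_r$ be the part of $(0,x]$ above $I_r$. For every $i$ in the block, (2) gives
$$c_i=X_1\lor\bigl(X_2\lor(\cdots\lor(X_\rho\lor G_{V_i})\cdots)\bigr),\qquad X_r=P_{V_i}\land P_{U_r}\land G_{I_r}.\tag{8}$$
Terms with $I_r=\emptyset$ are omitted.

By (D) and Lemma 6, the $\land$-lists for $P_{U_r}$ and $G_{I_r}$ have $O(\log n)$ members. Since $\lambda B\le n$, their total weight is at most
$$n+\lambda(\mu_rn'+B)\le\mu_r\lambda n'+2n\le\mu_r\bigl(\lambda n'+2^{R+2}n\bigr)\le2^{d-r}-2^{d-r-s_r}.$$
Assign to $P_{V_i}$ the depth bound $d-r-s_r$, which is valid by (7). We now have an $\land$-list for $X_r$ of weight at most $2^{d-r}$. Lemma 5 computes $X_r$ in depth at most $d-r$, by a tree in which $P_{V_i}$ has distance at most $s_r$ from the root.

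In (8), the signal $X_r$ passes through at most $r$ further gates. The signal $G_{V_i}$ passes through at most $\rho\le R$ gates. Hence $c_i$ has depth at most $d$.

### Counting the gates

Use the same trees for all $i$ in the block. In the tree for $X_r$, only the gates on the path from $P_{V_i}$ to the root depend on $i$, and there are at most $s_r$ of them. All other gates are built once per block, at a total cost of $O((n/B)R\log n)=o(n)$. Including the $\lor$-gates in (8), each output therefore needs at most $t+\rho_t$ gates of its own.

We now average this cost over the blocks. The pair $(r,q+1-r)$ has index $t=\binom q2+r$. For this index, $\rho_t=q-1$ if $r<q$, and $\rho_t=q$ if $r=q$. Summing $t+\rho_t$ over $r=1,\dots,q$ gives $q^3/2+q^2-q/2+1$. The sums $\sum_{q\ge1}q^a2^{-q}$ equal $1,2,6,26$ for $a=0,1,2,3$. Hence
$$\sum_{t\ge1}(\kappa_t-\kappa_{t-1})(t+\rho_t)=\sum_{q\ge1}2^{-q-1}\Bigl(\frac{q^3}2+q^2-\frac q2+1\Bigr)=\frac{13+6-1+1}{2}=9.5 .$$
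At most $(\kappa_t-\kappa_{t-1})n'/B+1$ blocks have $t(x)=t$, and only values $t\le R^2$ occur. Thus
$$\sum_{\text{blocks}}\bigl(t(x)+\rho_{t(x)}\bigr)\le9.5\,\frac{n'}B+O(R^4)=(9.5+o(1))\frac nB.\tag{9}$$

**Part (a).** Use (8) for all positions. By (9), this costs at most $(9.5+o(1))n$ gates. Adding the $4n+o(n)$ gates of Section 3 and the $3n+o(n)$ gates for the local signals gives $(16.5+o(1))n$.

**Part (b).** Omit (6), and use (8) only for multiples of $k$. There are at most $B/k$ of these per block, so by (9) the cost is $o(n)$. For any other position $i$, let $y$ be the preceding multiple of $k$ and compute
$$c_i=G_{(y,i]}\lor\bigl(P_{(y,i]}\land c_y\bigr).$$
The signal $G_{(y,i]}$ was built in Section 3, and $P_{(y,i]}=p_i\land P_{(y,i-1]}$ costs one gate. So we add at most three gates per position. The size is at most $(7+o(1))n$ and the depth is at most $d+2$. ∎

## 5. The monotone lower bound

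We use the rectangles of Karchmer and Wigderson [10]. That variables must be duplicated at the gates of a carry formula goes back to Commentz-Walter [3]; see also [2]. An entropy count of the duplications gives the sharp constant.

**Lemma 7.** Let $n\ge2$. A monotone formula for $c_n$ without constants, of depth $d$ and with $\ell$ leaves, satisfies $d\ge\log n$ and
$$\ell\ge n\Bigl(1+\frac d2-\sqrt{\frac{d(d-\log n)}2}\Bigr).$$

*Proof.* For $i,j\in\{1,\dots,n\}$, define two inputs:

- $\alpha^i$ has its ones exactly at $g_i,p_{i+1},\dots,p_n$;
- $\beta^j$ has its zeros exactly at $p_j,g_j,g_{j+1},\dots,g_n$.

Then $c_n(\alpha^i)=1$ and $c_n(\beta^j)=0$. Exactly one variable is 1 in $\alpha^i$ and 0 in $\beta^j$, namely
$$z(i,j)=\begin{cases}g_i&\text{if } i\ge j,\\ p_j&\text{if } i<j.\end{cases}$$

Assign to each node $v$ two sets $A_v$ and $B_v$ such that $v$ evaluates to 1 on $\alpha^i$ for $i\in A_v$, and to 0 on $\beta^j$ for $j\in B_v$. At the root, both sets are $\{1,\dots,n\}$. At an $\lor$-gate, pass $B_v$ to both children and partition $A_v$ between them, sending each $i$ to a child that is 1 on $\alpha^i$. At an $\land$-gate, dually, pass $A_v$ to both children and partition $B_v$. Put
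$$S_v=\{z(i,j):i\in A_v,\ j\in B_v\},\qquad E_v=A_v\cap B_v.$$

At a gate, $S_v$ is the union of the corresponding sets of the two children, and $E_v$ is the disjoint union of theirs. At a leaf, $S_v$ can contain only the variable of that leaf. Since $z(i,i)=g_i$, a leaf has $|E_v|\le|S_v|\le1$.

Name the children $v_0,v_1$ of each gate $v$ so that $\min E_v\in E_{v_0}$ whenever $E_v\ne\emptyset$. The gates with $E_{v_1}\ne\emptyset$ are those that split $E_v$ into two nonempty parts, so there are exactly $n-1$ of them. We claim that each of them satisfies
$$|S_{v_0}\cap S_{v_1}|\ge|E_{v_1}|-1.$$
Let $a=\min E_{v_0}$ and $a'=\min E_{v_1}$, and take $i\in E_{v_1}\setminus\{a'\}$, so that $a<a'<i$. If $v$ is an $\lor$-gate, then $p_i=z(a,i)=z(a',i)$ lies in both sets. If $v$ is an $\land$-gate, then $g_i=z(i,a)=z(i,a')$ does. This proves the claim.

At the root, $|S_v|=2n-1$. Telescoping over the tree gives
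$$\ell\ge\sum_{\text{leaves }v}|S_v|=2n-1+\sum_{\text{gates }v}|S_{v_0}\cap S_{v_1}|\ge n+\sum_{\text{gates }v}|E_{v_1}|.\tag{10}$$

For each $i$, the nodes $v$ with $i\in E_v$ form a path from the root to a leaf. Encode a step to $v_0$ by 0 and a step to $v_1$ by 1, and pad with zeros to length $d$. The $n$ paths end at distinct leaves, so we obtain $n$ distinct words. In particular, $d\ge\log n$.

The last sum in (10) is the total number of ones in these words; write it as $qdn$. Let $h$ be the binary entropy function. Applying subadditivity of entropy to a uniformly random one of the words, and then concavity of $h$, we get
$$\log n\le d\,h(q)\le d\bigl(1-2(q-\tfrac12)^2\bigr).$$
Thus $qd\ge d/2-\sqrt{d(d-\log n)/2}$. Substituting in (10) finishes the proof. ∎

**Proof of Theorem 2.** Eliminate constants and unfold the circuit into a formula. This does not increase the depth, and the resulting formula, of depth $d$ say, has at most $2^d$ leaves. We may assume $d\le\log n+\log\log n$. Lemma 7 then gives
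$$2^d\ge n\Bigl(\tfrac12\log n-O\bigl(\sqrt{\log n\,\log\log n}\bigr)\Bigr)=(1-O(\delta))\cdot\tfrac12n\log n.$$
Take logarithms. ∎

**Proof of Corollary 3.** For a suitable constant $C$, both depths lie between $\lceil F(n)-C\delta\rceil$ and $\lceil F(n)+C\delta\rceil$. For large $n$ these integers differ by at most one. They are equal unless $F(n)$ is within $C\delta$ of an integer. On $[X,2X]$, the function $F$ varies by at most 2 and has derivative at least $1/(2X)$. So this interval contains $O(X\delta(X))=o(X)$ exceptional integers. ∎

**Remark.** Brenner and Silvanus also conjectured that their algorithm for a single And-Or path (an alternating chain such as $c_n$) always gives optimum depth. Our bounds show that it does not. Take a large integer $e$ and a path with $m=\lfloor1.999(2^e-2)/e\rfloor+3$ inputs. Their algorithm places a gate on top of a circuit for a path with $m-1$ or $m-2$ inputs. For $n=m/2+O(1)$ we have $\frac12n\log n\sim0.9995\cdot2^{e-1}$. By Theorems 1 and 2, with duality and restriction of variables, the paths with $m-2$, $m-1$ and $m$ inputs all have optimum monotone depth $e-1$. Their circuit therefore has depth at least $e$ and is not optimal.

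## 6. Arbitrary gates: proof of Theorem 4

We show that two positions whose occurrences in a formula look alike must play symmetric roles, which is impossible for a carry. Looking for symmetric restrictions is in the spirit of Hodes and Specker [9], but here a direct count suffices.

Restrict each position to three *states*: propagate, generate and kill. These are given by
$$(g_i,p_i)=(0,1),\ (1,0),\ (0,0),$$
respectively. If the inputs are the summand bits, use $(a_i,b_i)=(0,1),(1,1),(0,0)$ instead. In both cases the output is 1 exactly when the highest non-propagating position exists and generates. We use no other property of the function.

Absorb constants and one-input gates into neighbouring gates. The formula is then a binary tree of depth at most $d$ whose leaves are variables. Let $s_i\ge1$ be the number of leaves belonging to position $i$.

For each node $v$, let $f_v$ be the value of $v$ XORed with its value on the input where all positions propagate. If $v$ has children $u$ and $u'$, then $f_v=\eta_v(f_u,f_{u'})$ for a Boolean function $\eta_v$ with $\eta_v(0,0)=0$.

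Let $Z_i$ be the union of the paths from the root to the leaves of position $i$. *Label* each $v\in Z_i$ with $f_v$, viewed as a function of the state of position $i$ while all other positions propagate. A label vanishes at "propagate", so there are four possible labels.

The *type* of $i$ is the isomorphism class of the labelled rooted tree $Z_i$. Isomorphisms must preserve left and right at nodes with two children in $Z_i$. At a node with only one child in $Z_i$, we do not record whether that child is the left or the right one.

**Claim A.** Distinct positions have distinct types.

*Proof.* Suppose that $i\ne j$ and that $\sigma:Z_i\to Z_j$ is an isomorphism. Let all other positions propagate, and regard each $f_v$ as a function $f_v(x,y)$ of the states $x$ of $i$ and $y$ of $j$. We prove, by induction on the height of $v$, that
$$\sigma(v)=v\quad\Longrightarrow\quad f_v(x,y)=f_v(y,x)\ \text{ for all }x,y.$$
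A node fixed by $\sigma$ lies in both trees. It is not a leaf, since a leaf belongs to only one position. There are three cases.

1. *The node $v$ has two children in $Z_i$.* Both are fixed by $\sigma$. Their functions are symmetric by induction, and hence so is $f_v$.

2. *The node $v$ has one child $u$ in $Z_i$, and $\sigma(u)=u$.* The other child lies in neither tree, so its function is 0. As $f_u$ is symmetric by induction, so is $f_v$.

3. *The node $v$ has one child $u$ in $Z_i$, and $u'=\sigma(u)$ is its other child.* Then $u\notin Z_j$ and $u'\notin Z_i$. The nodes $u$ and $u'$ carry the same label $\varphi$, so
$$f_v(x,y)=\eta_v\bigl(\varphi(x),\varphi(y)\bigr).$$
If $\varphi\equiv0$, this is symmetric. Otherwise $\varphi$ takes the value 1. The labels of $v$ in $Z_i$ and $Z_j$ are $\eta_v(\varphi,0)$ and $\eta_v(0,\varphi)$, and they are equal. Hence $\eta_v(1,0)=\eta_v(0,1)$, and $f_v$ is again symmetric.

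The root is fixed by $\sigma$, so the output is symmetric in $x$ and $y$. But if one of the two positions generates and the other kills, exchanging their states changes the output. This is a contradiction. ∎

**Claim B.** For every real $s\ge0$, at most $(3d+3)^{4s}$ types have at most $s$ leaves.

*Proof.* A tree $Z_i$ with exactly $r$ leaves splits into $2r-1$ paths. Each consists of a leaf or a branching node, together with the maximal run of one-child nodes directly above it. Contracting these paths gives an ordered full binary tree with $r$ leaves, and there are at most $4^{r-1}$ such trees.

The functions $\eta_v(\cdot,0)$ and $\eta_v(0,\cdot)$ are each either the identity or constantly 0. So, going up one of the paths, the label stays the same until it possibly becomes 0, and then it remains 0. The labelled path is therefore determined by its bottom label, its number of nodes, and the number of nodes carrying the bottom label. This leaves at most $4(d+1)^2$ possibilities.

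The number of types with $r$ leaves is thus at most
$$4^{r-1}\bigl(4(d+1)^2\bigr)^{2r-1}\le\tfrac12(3d+3)^{4r}.$$
Sum over $1\le r\le s$. ∎

Now take
$$s=\frac{\log(n/2)}{4\log(3d+3)}.$$
By the two claims, at most $n/2$ positions have $s_i\le s$. The formula therefore has at least $ns/2$ leaves, which is the first assertion of Theorem 4.

A circuit of depth $d$ unfolds into a formula of depth $d$ with at most $2^d$ leaves. If $d>2\log n$, there is nothing to prove. Otherwise the first assertion gives $2^d=\Omega(n\log n/\log\log n)$, and the depth bound follows. ∎

It remains open whether non-monotone gates can save an unbounded number of levels. By Theorems 1 and 4, the saving is at most $\log\log\log n+O(1)$.

## References

1. U. Brenner, A. Silvanus. *Faster linear-size And-Or path and adder circuits.* arXiv:2405.12765, 2024.
2. U. Brenner, A. Hermann, J. Silvanus. *Constructing depth-optimum circuits for adders and And-Or paths.* arXiv:2012.05550, 2020.
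3. B. Commentz-Walter. *Size-depth tradeoff in monotone Boolean formulae.* Acta Informatica 12, 1979.
4. B. Commentz-Walter, J. Sattler. *Size-depth tradeoff in non-monotone Boolean formulae.* Acta Informatica 14, 1980.
5. M. C. Golumbic. *Combinatorial merging.* IEEE Transactions on Computers 25, 1976.
6. M. I. Grinchuk. *Sharpening an upper bound on the adder and comparator depths.* Journal of Applied and Industrial Mathematics 3, 2009.
7. S. Held, S. T. Spirkl. *Binary adder circuits of asymptotically minimum depth, linear size, and fan-out two.* arXiv:1503.08659, 2015.
8. Hitzschke. Thesis, 2018. The bound is quoted from [1].
9. L. Hodes, E. Specker. *Lengths of formulas and elimination of quantifiers I.* In Contributions to Mathematical Logic, North-Holland, 1968.
10. M. Karchmer, A. Wigderson. *Monotone circuits for connectivity require super-logarithmic depth.* SIAM Journal on Discrete Mathematics 3, 1990.
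11. V. M. Khrapchenko. *Asymptotic estimation of addition time of a parallel adder.* Problemy Kibernetiki 19, 1967.
12. V. M. Khrapchenko. *On one of the possibilities of sharpening estimates for the delay of a parallel adder.* Diskretnyi Analiz i Issledovanie Operatsii, Ser. 1, 14(1), 86–93, 2007.
13. R. E. Ladner, M. J. Fischer. *Parallel prefix computation.* Journal of the ACM 27, 1980.
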